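# Sharpness of the Lyapunov dimension formula for the Tigan, Yang and Lorenz systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lyapunov dimension formula for Lorenz-type systems bounds the Hausdorff dimension of the global attractor by a number that tends to 3 as $r\to\infty$. We prove that, for suitably chosen parameters, the Hausdorff dimension itself tends to 3 in the Yang, Tigan and classical Lorenz systems. For the Yang and Tigan systems we also remove the auxiliary restrictions from the formula, and we show that it holds for a compact invariant set exactly when the set contains the origin.

## 1. Introduction

Exact formulas for the Lyapunov dimension are known for many generalized Lorenz systems

$$\dot x=\sigma(y-x),\qquad \dot y=rx-dy-xz,\qquad \dot z=-bz+xy, \tag{1}$$

see [1–5], and [6] for a computational approach. The classical Lorenz system has $d=1$. For $d=0$ one obtains the Yang system [7]

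$$\dot x=\sigma(y-x),\qquad \dot y=rx-xz,\qquad \dot z=-bz+xy,\qquad \sigma,b>0. \tag{2}$$

Extending a result of Chen and Yang [8], Leonov, Kuznetsov, Korzhemanova and Kusakin obtained the following theorem.

**Theorem 1** [1]. *Let $r\sigma>b(\sigma+b)$, and let the equation*
$$r\sigma(\zeta+2\sigma-b)^2+4\zeta\left(r\sigma^2+b(\sigma+b)^2-4\sigma(\sigma r+\sigma b-b^2)\right)=0 \tag{3}$$
*have two distinct real roots $\zeta$, the larger of them positive. Then every compact invariant set of (2) containing the origin has Lyapunov dimension*
$$D=3-\frac{2(\sigma+b)}{\sigma+\sqrt{\sigma^2+4\sigma r}}. \tag{4}$$

The number $D$ bounds the Hausdorff dimension from above, and $D\to3$ as $r\to\infty$. But $D$ is computed at a single equilibrium, so it does not show that large invariant sets exist. From below, Hausdorff dimension greater than 2 has been established for geometric Lorenz attractors and related classes of flows [9, 10]. To our knowledge, no lower bound near 3 was known for the Lorenz or Yang equations.

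Our main result is such a bound. It shows that (4) is asymptotically exact for the Hausdorff dimension along a suitable family of parameters. We also remove condition (3).

The proof starts from the integrable limit $r=\infty$, studied by Robbins [11] and Sparrow [12]. We work near the plane $3\sigma=2b+d$, which for $d=1$ is the Leonov–Chen threshold for homoclinic orbits (see [13]). Return maps with a logarithmic passage time are familiar from the separatrix map [14] and from formal asymptotics [15, 16]. We find a scaling in which the return map of the dissipative system (1) converges to an explicit area-preserving map, and we prove that this map has a homoclinic tangency. We then apply a theorem of Gorodetski [17], which Gorodetski and Kaloshin [18] use similarly in celestial mechanics.

## 2. Lyapunov functions and horseshoes in dimension theory

Let $\varphi^t$ be the flow of a smooth vector field in $\mathbb R^3$ with Jacobian matrix $J$, and let $K$ be a nonempty compact invariant set. For a matrix with singular values $s_1\ge s_2\ge s_3$, put $\Omega_{j+s}=s_1\cdots s_j\,s_{j+1}^{\,s}$, where $j\in\{0,1,2\}$ and $s\in[0,1]$. As in [5],
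$$\dim_LK=\inf\{\alpha:\ \max_K\Omega_\alpha(D\varphi^t)<1\ \text{for some }t>0\}.$$
The Douady–Oesterlé theorem gives $\dim_HK\le\dim_LK$.

For a constant nonsingular matrix $S$, denote by $\lambda_1\ge\lambda_2\ge\lambda_3$ the eigenvalues of the symmetric part of $SJS^{-1}$.

**Theorem 2** (Leonov; see [1, 2, 5, 19]). *Let $\vartheta$ be a $C^1$ function and $s\in[0,1]$.*

1. *If $\lambda_1+\lambda_2+s\lambda_3+\dot\vartheta<0$ on $K$, then $\dim_LK\le2+s$.*
2. *If $\lambda_1+\lambda_2+\dot\vartheta<0$ on $\mathbb R^3$, then every forward bounded solution converges to an equilibrium.*

The exponential growth rate of $\max_K\Omega_\alpha(D\varphi^t)$ is the supremum of the corresponding rates over ergodic measures on $K$ [20]. Hence, if all these measures sit at finitely many equilibria, $\dim_LK$ is the largest Lyapunov dimension of those equilibria.

A *horseshoe* is a transitive, locally maximal hyperbolic Cantor set of a surface diffeomorphism.

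**Theorem 3** [21, 22]. *A horseshoe persists under $C^1$-small perturbations of the map in its neighbourhood, and its Hausdorff dimension varies continuously.*

**Theorem 4** [17, 23]. *Let $F_c$ be a smooth family of area- and orientation-preserving diffeomorphisms, defined near the closure of a homoclinic orbit of a saddle fixed point of $F_{c_0}$. Suppose that this is an orbit of quadratic tangency, and that the tangency unfolds with nonzero speed in $c$. Then for every $\delta>0$ there are $c$ and $n$ such that $F_c^n$ has a horseshoe of Hausdorff dimension greater than $2-\delta$.*

This local form combines two results. Rescaled return maps along the homoclinic orbit converge, with derivatives, to the area-preserving Hénon family ([23]; [17, Theorem 8]). That family has horseshoes of dimension arbitrarily close to 2 [17, Theorem 3]. Theorem 3 above transfers them to the return maps.

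## 3. Main result

Fix $\sigma_0>0$, $b_0>0$ and $d_0$ with $3\sigma_0=2b_0+d_0$ and $\gamma_0:=\sigma_0+d_0>0$. Let $\mu\mapsto(\sigma,b,d)$ be any smooth curve that passes through this point at $\mu=0$ and satisfies
$$3\sigma-2b-d=\mu .$$
For example, one may vary only $b$ or only $\sigma$.

**Theorem 5.** *For every $\delta>0$ there are $\ell>0$, $r_0$, and numbers*
$$\mu_r=\frac{3\gamma_0+o(1)}{\ln r}\qquad(r\to\infty)$$
*with the following property. If $r>r_0$ and $|\mu-\mu_r|<\ell/\ln^2r$, then system (1) has a compact hyperbolic invariant set $K_0$, without equilibria, such that*
$$\dim_HK_0>3-\delta .$$

For the Yang system this gives part 3 of the following strengthening of Theorem 1.

**Theorem 6.** *For all $\sigma,b>0$ and real $r$, system (2) has a compact global attractor $\mathcal A$.*

1. *If $r\sigma<b(\sigma+b)$, every solution converges to an equilibrium.*
2. *If $r\sigma>b(\sigma+b)$, every compact invariant set $K$ satisfies $\dim_LK\le D$, with equality if and only if $K$ contains the origin.*
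3. *Fix $\sigma>0$ and $\delta>0$. For every sufficiently large $r$ there is an interval of values*
$$b=\frac{3\sigma}{2}\left(1-\frac{1+o(1)}{\ln r}\right)$$
*on which*
$$3-\delta<\dim_H\mathcal A\le\dim_L\mathcal A=D<3 .$$

### 3.1. The return map

Put $\varepsilon=(\sigma(r-d))^{-1/2}$, $\gamma=\sigma+d$ and $\beta=4\sigma-2b$, so that $\beta-\gamma=\mu$. In the variables
$$X=\frac{\varepsilon x}2,\qquad Y=\frac{\varepsilon^2\sigma(y-x)}2,\qquad u=\varepsilon^2\Big(\sigma z-\frac{x^2}2\Big),\qquad \tau=\frac t\varepsilon,$$
system (1) becomes
$$X'=Y,\qquad Y'=(1-u)X-2X^3-\varepsilon\gamma Y,\qquad u'=\varepsilon(\beta X^2-bu). \tag{5}$$
It has the symmetry $(X,Y,u)\mapsto(-X,-Y,u)$, to which the words *even* and *odd* refer below. The function $E=\frac12\left(Y^2-(1-u)X^2+X^4\right)$ satisfies
$$E'=\varepsilon G,\qquad G=-\gamma Y^2+\tfrac12X^2(\beta X^2-bu).$$

For $\varepsilon=0$, both $E$ and $u$ are conserved. The level $E=0$ contains the homoclinic loops $X=\pm k\operatorname{sech}k\tau$, where $k=\sqrt{1-u}$. Along a loop, the integrals of $X^2$, $X^4$, $Y^2$ equal $2k$, $\frac43k^3$, $\frac23k^3$. Therefore
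$$\int_{\mathbb R}G\,d\tau=\sqrt{1-u}\,\Big(\tfrac23\mu(1-u)-bu\Big). \tag{6}$$

**Coordinates near the axis.** Treat $\varepsilon$ and $\mu$ as additional variables with zero derivative. The origin then has spectrum $1,-1,0,0,0$.

For any prescribed finite smoothness, the invariant manifold and foliation theorems [24, 25] give local centre-unstable and centre-stable manifolds $W^u$ and $W^s$. They also give projections $\pi^u,\pi^s$ of these manifolds onto the centre manifold, along the strong fibres, which commute with the flow. We take the smoothness high enough that all functions below are $C^3$, jointly with the parameters. With an even cut-off the construction respects the symmetry. The centre manifold is then the axis $X=Y=0$, where $u'=-\varepsilon bu$.

Choose odd coordinates $\xi,\eta$ with linear parts $X+Y$ and $X-Y$ such that $W^s=\{\xi=0\}$ and $W^u=\{\eta=0\}$. Put
$$w=\pi^u(\xi,u)+\pi^s(\eta,u)-u .$$
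This function is even and satisfies $w'=-\varepsilon bw$ on $W^u\cup W^s$. It equals $u$ on the axis, and everywhere when $\varepsilon=0$.

For $\varepsilon=0$, the function $E$ vanishes on $W^u\cup W^s$. Thus $E=-\xi\eta\,e(\xi,\eta,w,\mu)$, where $e$ is even and is positive near the origin. Replace $\eta$ by $e\eta$ and put $I=\xi\eta$. Then $I=-E$ for $\varepsilon=0$. By Hadamard's lemma,
$$\xi'=\Lambda\xi,\qquad I'=\varepsilon\,\Xi I,\qquad w'=\varepsilon(-bw+\Theta I), \tag{7}$$
where $\Lambda,\Xi,\Theta$ are even functions and $\Lambda=1$ at the origin.

Fix a small $\rho>0$ so that (7) holds, with $\Lambda>\frac12$, for $|\xi|,|\eta|\le2\rho$ and small $w,\varepsilon,\mu$. We use $(I,w)$ as coordinates on the sections $\xi=\pm\rho$ and $\eta=\rho$.

**Passage along the loop.** Following the loop with $X>0$ defines a smooth map from $\xi=\rho$ to $\eta=\rho$. For $\varepsilon=0$ it preserves $I$ and $w$, so it has the form
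$$(I,w)\mapsto\big(I+\varepsilon M(I,w,\varepsilon,\mu),\ w+\varepsilon N(I,w,\varepsilon,\mu)\big). \tag{8}$$
We claim that
$$M(0,w,0,\mu)=\sqrt{1-w}\,\Big(bw-\tfrac23\mu(1-w)\Big),\qquad N(0,0,0,\mu)=2\beta . \tag{9}$$

To see this, write $I=-E+\varepsilon I_1+O(\varepsilon^2)$ and $w=u+\varepsilon w_1+O(\varepsilon^2)$ as functions of $(X,Y,u)$. Both $I_1$ and $w_1$ vanish on the axis. The first-order terms of (7) show that $I_1'=G$ and $w_1'=-\beta X^2$ along the two tails of an unperturbed loop.

Let the loop meet the two sections at times $\tau_1<\tau_2$. The first-order increment of $I$ is
$$-\int_{\tau_1}^{\tau_2}G\,d\tau+I_1(\tau_2)-I_1(\tau_1)=-\int_{\mathbb R}G\,d\tau .$$
In the same way, the first-order increment of $w$ at $u=0$ is $\beta\int_{\mathbb R}X^2d\tau=2\beta$. With (6), this proves (9).

**Rescaling.** By the implicit function theorem, $M(0,\cdot,\varepsilon,\mu)$ has a simple zero
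$$w_*=\frac{2\mu}{3b+2\mu}+O(\varepsilon).$$
Let $M_*$ and $N_*$ be the values of $\partial_wM$ and $N$ at $(0,w_*,\varepsilon,\mu)$. Let $\Lambda_*$ be the value of $\Lambda$ at $\xi=\eta=0$, $w=w_*$.

From now on, assume that
$$L=\ln r\to\infty,\qquad 2\gamma_0\le\mu L\le4\gamma_0. \tag{10}$$
Then $w_*\asymp1/L$, $M_*\to b_0$, $N_*\to2\gamma_0$ and $\Lambda_*\to1$. On the section $\xi=\rho$ introduce coordinates $(h,v)$ by
$$I=\chi h,\qquad w=w_*+\nu v,\qquad \nu=\frac{\varepsilon bw_*}{\Lambda_*}\asymp\frac\varepsilon L,\qquad \chi=\varepsilon M_*\nu\asymp\frac{\varepsilon^2}L .$$

Let $P$ be the map (8) followed by the passage near the axis from $\eta=\rho$ to $|\xi|=\rho$. If the trajectory arrives at $\xi=-\rho$, we apply the symmetry, which does not change $I$ or $w$.

**Lemma 1.** *Define*
$$F_c(h,v)=\big(h+v,\ v+\ln|h+v|+c\big).$$
*There is a $C^1$ function $c(r,\mu)$ such that, uniformly under (10), $P-F_{c(r,\mu)}\to0$ in $C^1$ on compact subsets of $\{h+v\ne0\}$. Moreover,*
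$$c(r,\mu)=L\Big(\frac{3\gamma_0}{\mu L}-1+o(1)\Big),\qquad \partial_\mu c=O(L^2). \tag{11}$$

*Proof.* Fix a compact subset of $\{h+v\neq0\}$. Write $\widetilde O(\varepsilon^i)$ for a function which, together with its first derivatives in $(h,v)$, is bounded there by $C\varepsilon^iL^C$ for some constant $C$.

By (8) and Taylor's formula, the trajectory reaches $\eta=\rho$ at the point
$$I_0=\chi\big(h+v+\widetilde O(\varepsilon)\big),\qquad w_0=w_*+\nu v+\varepsilon N_*+\widetilde O(\varepsilon^2). \tag{12}$$
Put
$$T=\ln\frac{\rho^2}{|I_0|}=\ln\frac{\rho^2}{\chi}-\ln|h+v|+\widetilde O(\varepsilon). \tag{13}$$
Thus $T=O(L)$, and its first derivatives are bounded.

Near the axis $|\xi|$ increases. We may therefore parametrize the trajectory by $\theta\in[0,1]$, writing
$$\xi=\pm\rho e^{-(1-\theta)T},\qquad I=I_0e^{j},\qquad \eta=\rho e^{j-\theta T},$$
where the sign is that of $I_0$. Equations (7) become
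$$\frac{dj}{d\theta}=\varepsilon T\,\frac{\Xi}{\Lambda},\qquad \frac{dw}{d\theta}=\varepsilon T\,\frac{-bw+\Theta I_0e^j}{\Lambda},\qquad j(0)=0,\quad w(0)=w_0. \tag{14}$$

As long as $|j|\le\frac12$ and $w$ stays in the chart, the right-hand sides and their first derivatives in $(j,w,h,v)$ are $O(\varepsilon L)$. So the solution stays in the chart for all $\theta\in[0,1]$. Gronwall's inequality for the variational equations then gives, uniformly in $\theta$,
$$j=\widetilde O(\varepsilon),\qquad w-w_*=\widetilde O(\varepsilon).$$
Substituting these estimates into (14), we find
$$w(1)=w_0-\varepsilon bw_*\int_0^1\frac{T\,d\theta}{\Lambda(\pm\rho e^{-(1-\theta)T},\,\rho e^{-\theta T},\,w_*)}+\widetilde O(\varepsilon^2). \tag{15}$$

Expand
$$\frac1{\Lambda(\xi,\eta,w_*)}=\frac1{\Lambda_*}+\xi a_1(\xi)+\eta a_2(\eta)+\xi\eta\,a_3(\xi,\eta).$$
Along the path of integration in (15) we have $T\xi\,d\theta=d\xi$, $T\eta\,d\theta=-d\eta$ and $\xi\eta=I_0=\widetilde O(\varepsilon^2)$. Since $\Lambda$ is even, $a_1$ is odd. Hence, for either sign, the integral equals
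$$\frac{T+C_*}{\Lambda_*}+\widetilde O(\varepsilon^2),\qquad C_*=\Lambda_*\int_0^\rho\big(a_1(s)+a_2(s)\big)\,ds .$$

It follows that $w(1)=w_0-\nu(T+C_*)+\widetilde O(\varepsilon^2)$ and $I(1)=I_0(1+\widetilde O(\varepsilon))$. With (12) and (13), this gives $P=F_c+\widetilde O(\varepsilon)$, where
$$c=\frac{N_*\Lambda_*}{bw_*}+\ln\frac{\chi}{\rho^2}-C_* .$$

The three terms are $(3\gamma_0+o(1))/\mu$, $-(1+o(1))L$ and $O(1)$. The starred quantities and $\ln\varepsilon$ have bounded derivatives in $\mu$, and $w_*\asymp1/L$. This proves (11). ∎

### 3.2. A homoclinic tangency of the limit map

**Lemma 2.** *The maps $F_c$ preserve area and orientation. For some $c_0$, a saddle fixed point of $F_{c_0}$ has a quadratic homoclinic tangency that unfolds with nonzero speed in $c$. The closure of the orbit of tangency avoids the line $h+v=0$.*

*Proof.* In the coordinates $(p,q)=(h,h+v)$,
$$F_c(p,q)=(q,\ g(q)-p),\qquad g(q)=2q+\ln|q|+c .$$
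The Jacobian determinant is 1. The interchange $p\leftrightarrow q$ conjugates $F_c$ to its inverse. The fixed point $O=(e^{-c},e^{-c})$ has trace $2+e^c>2$, so it is a saddle.

We first find a branch of its unstable manifold. Consider the class of positive, convex, nondecreasing, 1-Lipschitz functions $\phi$ on $\mathbb R$ that fix $e^{-c}$. For such $\phi$, the function $g-\phi$ is a concave increasing bijection $(0,\infty)\to\mathbb R$ with slope at least $1+1/q$. Its inverse $\mathcal T\phi$ belongs to the same class.

Every function of the class maps each interval $Q=[e^{-c}-H,\,e^{-c}+H]$ into $Q\cap(0,\infty)$. On the latter set, the slope of $g-\phi$ is at least $1+1/(H+e^{-c})>1$. So $\mathcal T$ is a contraction for the uniform norm on $Q$. The iterates of the constant function $e^{-c}$ therefore converge, locally uniformly, to a function $\phi_c=\mathcal T\phi_c$ of the class:
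$$g(\phi_c(q))-\phi_c(\phi_c(q))=q. \tag{16}$$
Since $g$ increases with $c$, induction shows that all the iterates are nonincreasing in $c$. The same is then true of $\phi_c$.

By (16), $F_c^{-1}$ maps the graph $p=\phi_c(q)$ into itself and acts on it as $q\mapsto\phi_c(q)$. This is a contraction of each $Q$, so the graph lies in the unstable manifold of $O$. Near $O$ it is the local unstable manifold, and hence it is smooth in $(q,c)$. Equation (16) and the implicit function theorem extend the smoothness to all $q$. By reversibility, the graph $q=\phi_c(p)$ lies in the stable manifold.

Apply $F_c$ to the part of the unstable graph where $q<0$. The image is the curve $q=g(p)-\phi_c(p)$, $p<0$. Its signed vertical distance from the stable graph is
$$\Psi(p,c)=2p+\ln|p|+c-2\phi_c(p),\qquad p<0 .$$
Convexity and monotonicity give
$$\partial_p^2\Psi\le-p^{-2}<0,\qquad \partial_c\Psi\ge1 .$$

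Since $\phi_c>0$, we have $\Psi\to-\infty$ as $p\to0^-$ and as $p\to-\infty$. So $\Psi(\cdot,c)$ has a unique, nondegenerate maximum. The maximal value is a smooth function of $c\in\mathbb R$ with derivative at least 1, and thus it vanishes at some $c_0$. This is a quadratic tangency unfolding with nonzero speed.

If $p_0<0$ is the point of maximum, the coordinates along the orbit of tangency are
$$\dots,\ \phi_{c_0}(\phi_{c_0}(p_0)),\ \phi_{c_0}(p_0),\ p_0,\ \phi_{c_0}(p_0),\ \phi_{c_0}(\phi_{c_0}(p_0)),\ \dots$$
They are nonzero and tend to $e^{-c_0}$ in both directions. ∎

### 3.3. Proof of Theorem 5

By Lemma 2 and Theorem 4, there are $c_\delta$ and $n$ such that $F^n_{c_\delta}$ has a horseshoe $\Gamma$ with $\dim_H\Gamma>2-\delta$. The sets $F^i_{c_\delta}(\Gamma)$, $0\le i<n$, lie in a compact subset of $\{h+v\ne0\}$. These objects do not depend on $r$.

By (11), $c(r,\mu)$ tends to $+\infty$ at $\mu=2\gamma_0/L$ and to $-\infty$ at $\mu=4\gamma_0/L$. So for every large $r$ there is $\mu_r$ with $c(r,\mu_r)=c_\delta$, and (11) forces $\mu_rL\to3\gamma_0$. If $|\mu-\mu_r|<\ell/L^2$, then $|c(r,\mu)-c_\delta|\le C\ell$.

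Take $\ell$ small and $r$ large. By Lemma 1, $P^n$ is then as close as we wish to $F^n_{c_\delta}$ in $C^1$ near $\Gamma$. By Theorem 3, $P^n$ has a horseshoe $\Gamma'$ with $\dim_H\Gamma'>2-\delta$.

Let $K_0$ be the union of the trajectories through $\Gamma'$ and through its symmetric copy. For fixed parameters, the return times are bounded and bounded away from zero. So $K_0$ is a compact hyperbolic invariant set without equilibria. It contains a diffeomorphic image of $\Gamma'\times[0,1]$, whence
$$\dim_HK_0\ge\dim_H\Gamma'+1>3-\delta. \qquad ∎$$

### 3.4. Proof of Theorem 6

The notation here is independent of Sections 3.1–3.3. Rescaling space and time replaces $(\sigma,b,r)$ by $(1,b/\sigma,r/\sigma)$, so we take $\sigma=1$ until the last paragraph. With $u=z-x^2/2$,
$$\begin{gathered}\dot u=(2-b)z-2u=-bu+\tfrac{2-b}2x^2,\\ \tfrac{d}{dt}(y^2+z^2-2rz)=2bz(r-z),\qquad \tfrac d{dt}(xy)=y^2-xy+rx^2-x^2z .\end{gathered} \tag{17}$$

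**The global attractor.** Let $\varrho^2=y^2+z^2+u^2$. Since $x^2=2(z-u)$, the sublevel sets of $\varrho$ are compact and $x^2=O(\varrho)$. For $W=k(y^2+z^2-2rz)+u^2-xy$, formulas (17) give
$$\dot W=-y^2-4u^2+2(1-b)uz-2(kb-1)z^2+O(\varrho^{3/2}),\qquad \varrho\to\infty .$$
For large $k$, both $W$ and $-\dot W$ are comparable to $\varrho^2$ at infinity. Hence a compact global attractor exists.

**The case $r\le0$.** Here $\frac d{dt}(y^2+z^2-rx^2)=2rx^2-2bz^2\le0$. On an $\omega$-limit set, therefore, $z=rx=0$. It follows that $xy=0$ and that $y$ is constant along each trajectory in this set. The equation $\dot x=y-x$ and boundedness then give $x=y=0$.

**The case $r>0$, $b\ge2$.** We use the classical energy argument (cf. [19]). The function $H=\frac12\dot x^2+\frac12(u-r)x^2+\frac18x^4$ satisfies
$$\dot H=-\dot x^2+\tfrac12x^2\dot u .$$
If $b=2$, then $\dot u$ decays exponentially. If $b>2$, then $\frac12x^2\dot u=-(\dot u^2+bu\dot u)/(b-2)$. In both cases $\int_0^\infty\dot x^2dt<\infty$, and so $\dot x\to0$.

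Along a trajectory in an $\omega$-limit set, $y=x$ is thus constant, and boundedness gives $z=x^2/b$. There are only three equilibria, so every solution converges to one of them.

The nonzero equilibria have characteristic polynomial $\lambda^3+(1+b)\lambda^2+b(1+r)\lambda+2br$. They are stable by the Hurwitz criterion and have Lyapunov dimension 0. For $r>b(1+b)$, the eigenvalues $\frac12(-1\pm\sqrt{1+4r})$ and $-b$ at the origin give Lyapunov dimension $D$. Part 2 now follows from the remark after Theorem 2.

**The case $r>0$, $b<2$.** Put $R=\max\{r,\,b(1+b)\}$ and $Z=z+R-r$. Define $m\ge b$ by $m(m+1)=R$, and set
$$\kappa=m+1,\qquad \omega=m+\tfrac12,\qquad n=\kappa-b\ge1,\qquad n'=m+b .$$
Then $n+n'=2\omega$ and $nn'=R+b-b^2$.

Let $a=b$ if $b<1$, which corresponds to the choice in [1], and let $a=\frac12$ if $1\le b<2$. Put $A=(m+a)(\kappa-a)$ and
$$S=\begin{pmatrix}\sqrt A&0&0\\-a&1&0\\0&0&1\end{pmatrix}.$$
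The symmetric part of $SJS^{-1}+\kappa\,\mathrm{Id}$ is
$$\mathcal N=\begin{pmatrix}m+a&B&C\\B&\kappa-a&0\\C&0&n\end{pmatrix},\qquad B=\sqrt A-\frac Z{2\sqrt A},\quad C=\frac{y+ax}{2\sqrt A}.$$
We claim that
$$\lambda_3+\kappa\ge\theta,\qquad\text{where}\quad 2\omega\theta=Z-\frac{Z^2}{4nn'}-\frac{(y+ax)^2}{4n(m+a)}. \tag{18}$$

Since $\theta\le nn'/(2\omega)<n\le\kappa-a$, it suffices to check the Schur complement of $\mathcal N-\theta\,\mathrm{Id}$, that is,
$$\Delta:=(m+a-\theta)(\kappa-a-\theta)-B^2-C^2\,\frac{\kappa-a-\theta}{n-\theta}\ge0 .$$
For $a=b$ one finds $\Delta=\theta^2$. For $a=\frac12$ put $g=b-\frac12>0$, so that $n=\omega-g$ and $n'=\omega+g$. Then
$$\Delta=\theta^2+\frac{g^2Z^2}{4nn'\omega^2}-\frac{g\theta C^2}{n(n-\theta)},$$
which is nonnegative for $\theta\le0$.

Let $\theta>0$. The definition of $\theta$ and the inequality $\theta(Z-2\omega\theta)\le Z^2/(8\omega)\le Z^2/(4n')$ give $C^2/(n-\theta)\le(Z-2\omega\theta)/\omega$. Hence
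$$\Delta\ge\frac{n'}n\Big(\theta-\frac{gZ}{2n'\omega}\Big)^2\ge0,$$
and (18) is proved.

Write $f_1\sim f_2$ if $f_1-f_2=\dot V$ for some polynomial $V$. Write $f_1\preceq f_2$ if $f_1+\dot V\le f_2$ on $\mathbb R^3$ for some polynomial $V$. The equations and (17) give
$$x^2\sim xy\sim bz,\qquad z^2\sim rz,\qquad y^2\sim(1-r)bz+x^2z,\qquad x^2z=2z^2-2uz\sim2rz-\frac{4u^2}{2-b}.$$
Also $RZ-Z^2\sim(R-r)(r-z)^2/r\ge0$ and $0\preceq z\le Z$. Consequently
$$Z^2\preceq RZ,\qquad (y+ax)^2\preceq\big((1+a)^2b+(2-b)R\big)Z .$$

Since $\lambda_1+\lambda_2+\lambda_3=-(1+b)$, inequality (18) yields, for $s\in[0,1]$,
$$\lambda_1+\lambda_2+s\lambda_3\preceq-(1+b)+(1-s)\Big(\kappa-\frac{qZ}{2\omega}\Big), \tag{19}$$
where
$$4nq=4n-\frac R{n'}-\frac{(1+a)^2b+(2-b)R}{m+a}.$$

We check that $q>0$. For $b<1$,
$$4nn'q=(1+b)R+4b(1-b)-b(1+b)^2\ge4b(1-b)>0 .$$
For $1\le b<2$, use $n'\ge2b$, $n\ge1$ and $\omega=n+b-\frac12$:
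$$4nq=3n-\frac{b(b-1)}{n'}-(2-b)\omega-\frac{5b-1}{2\omega}\ \ge\ (b-1)^2+\frac{5-4b}{4b+2}\ \ge\ \frac{6(b-1)^2-4(b-1)+1}{4b+2}>0 .$$

Suppose that $r<b(1+b)$. Then $\kappa=1+b$ and $Z\sim R-r+x^2/b\ge R-r>0$. Inequality (19) with $s=0$ and Theorem 2 prove part 1.

Suppose that $r>b(1+b)$. Then $Z=z$ and $D=3-(1+b)/\kappa$. Along a trajectory in a compact invariant set $K$,
$$z(t)\ge u(t)=\frac{2-b}2\int_{-\infty}^te^{-b(t-\tau)}x(\tau)^2\,d\tau .$$
So $z>0$ on $K$, except at the origin. By (19) and Theorem 2, $\dim_LK\le2+s$ for every $s\in(D-2,1]$. Thus $\dim_LK\le D$.

If $K$ contains the origin, equality holds, because the origin has Lyapunov dimension $D$. Otherwise $\min_Kz>0$, so the right-hand side of (19) is negative on $K$ for some $s<D-2$. Then $\dim_LK<D$. This proves part 2.

Finally, apply Theorem 5 with $d=0$, fixed $\sigma$, and $b=(3\sigma-\mu)/2$. The global attractor contains $K_0$ and the origin, so part 3 follows from part 2. ∎

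## 4. T-system

The Tigan system [26] is
$$\dot x=a(y-x),\qquad \dot y=(c-a)x-axz,\qquad \dot z=-bz+xy,\qquad a,b>0 .$$
As noted in [1], the variables $(\sqrt a\,x,\sqrt a\,y,az)$ satisfy (2) with $\sigma=a$ and $r=c-a$. Theorem 6 gives three conclusions.

1. If $a(c-a)<b(a+b)$, all solutions converge to equilibria.
2. If $a(c-a)>b(a+b)$, every compact invariant set satisfies
$$\dim_LK\le3-\frac{2(a+b)}{a+\sqrt{4ac-3a^2}},$$
with equality exactly when it contains the origin.
3. For fixed $a$ and $\delta>0$ and all large $c$, the global attractor has Hausdorff dimension greater than $3-\delta$ on an interval of values $b=\frac{3a}2\big(1-\frac{1+o(1)}{\ln c}\big)$.

## 5. Conclusions

Formula (4) holds in the whole domain $r\sigma>b(\sigma+b)$. This domain is strictly larger than that of Theorem 1. For $(\sigma,b,r)=(1,\frac32,4)$, for example, equation (3) reduces to $(\zeta+\frac12)^2+\frac38\zeta=0$, which has no positive root.

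The principal new fact is the lower bound. Letting $\delta\to0$ slowly in Theorem 6, we obtain values $b(r)\to3\sigma/2$ for which
$$\dim_L\mathcal A-\dim_H\mathcal A\to0\qquad(r\to\infty).$$

Theorem 5 also applies to the classical Lorenz system. For $b=\frac83$, large $r$, and suitable
$$\sigma=\frac{19}9+\frac{28/9+o(1)}{\ln r},$$
its global attractor has Hausdorff dimension greater than $3-\delta$. Thus, in each of the Lorenz, Yang and Tigan families, the supremum of the Hausdorff dimension of the global attractor equals 3. No bound below 3 holds uniformly in the parameters, even when $\sigma$ and $b$ are confined to a compact neighbourhood of these threshold values.

The sets $K_0$ are of saddle type. They belong to the global attractor, but we do not claim that they attract typical trajectories. The proof gives no rate for the convergence $\dim_H\mathcal A\to3$.
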